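# Sharp stability bounds and resonance cascades for rotatory solitary states in Kuramoto networks with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a rotatory solitary state, one oscillator, or a synchronous minority of $K$ oscillators, turns relative to the synchronized majority of a network. For $N$ identical Kuramoto–Sakaguchi oscillators with inertia $m$ and phase lag $\alpha$, the stability of these states has been described by formal expansions and numerical continuation. Here, we prove stability conditions that need no small parameter. Every state with $K<N/2$ and $0<\alpha\le\pi/2$ is stable if $m(1-2K/N)^2\sin^2\alpha\ge b_1^2\approx4.245$, and this constant is optimal. For $K=1$ and $N\ge5$, stability in this range of $\alpha$ holds up to the existence boundary if $\sin\alpha\ge2/(N-2)$ or $m\le2N(N-2)$. We also prove that the known parametric resonance region is the first of infinitely many, count the regions present at large inertia, and find their exact large-$N$ thresholds. Finally, we extend the formula for the critical repulsive phase lag to finite inertia and show that this threshold is unique when $mN$ is large.

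## I. Introduction

Networks of phase oscillators are a standard setting for the study of synchronization [1]. Adding inertia lets each oscillator adjust its frequency, as in models of fireflies and power grids [2,3]. It also lets identical, globally coupled oscillators overtake one another. The simplest resulting pattern is the solitary state, which was found numerically in networks of as few as three oscillators [4,5]. Belykh et al. [6] reduced the dynamics of two clusters to a pendulum equation and gave a conservative stability condition for two-population networks.

The closest work to ours is that of Munyayev et al. [7], who treated one solitary oscillator in a homogeneous network. A formal expansion for $m\gg1$ gave the critical phase lag

$$\alpha_c=\frac\pi2+\frac{N}{2m(N-2)^2}+O(m^{-3}),\tag{1}$$

together with the coefficient of $m^{-3}$. Averaging for $m,N\gg1$ gave one parametric resonance region, with lowest point $m\approx4N^2$, $\alpha\approx1/N$. These calculations locate two instabilities, but they do not prove stability elsewhere.

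Later studies were largely numerical. Stability maps for two clusters of arbitrary sizes were computed in [8]. Ashwin and Bick [9] identified the global bifurcations that organize the case $N=3$. Schöhs et al. [10] varied the cluster sizes and observed a few alternating instability tongues next to the homoclinic boundary.

In this paper, we obtain rigorous results that are global in the parameters. Statement 1 is a stability criterion with an optimal constant for all cluster sizes. Statement 2 covers arbitrary inertia, including rotations arbitrarily close to the homoclinic loop. Statement 3 describes the cascade of resonances, and Statement 4 removes the assumption $m\gg1$ from (1).

Several of our tools have precedents. The Lamé equation governs the synchronous motion of undamped coupled pendula [11], and the openness of its gaps goes back to Ince [12]. Infinitely many stability changes near a saddle-center loop, and their relation to scattering, are known for Hamiltonian systems [13,14]. Lemma 3 follows the extremal comparison method used by Levin [15].

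Section II introduces the model, and Sec. III bounds the rotatory cycle. Section IV presents the stability results, which are discussed in Sec. V. Appendices A–C contain the longer proofs. All decimal constants derived here are values of explicit expressions.

## II. Network model and solitary states

We study the network

$$m\ddot\theta_i+\dot\theta_i=\omega+\frac1N\sum_{j=1}^N\sin(\theta_j-\theta_i-\alpha),\qquad i=1,\dots,N,\tag{2}$$

with $m>0$ and $0<\alpha<\pi$. The coupling is attractive for $\alpha<\pi/2$ and repulsive for $\alpha>\pi/2$. For $1\le K<N/2$, the equalities

$$\theta_1=\dots=\theta_K=\Theta_s,\qquad\theta_{K+1}=\dots=\theta_N=\Theta,$$

together with those for the velocities, define an invariant manifold. The case considered in [7] is $K=1$. We write

$$p=K/N,\quad q=1-p,\quad d=q-p,\quad c=\cos\alpha,\quad s=\sin\alpha,$$

$$a=ds,\qquad r=\sqrt{c^2+a^2}\le1,$$

and define $\delta\in(0,\pi)$ by $r\cos\delta=c$, $r\sin\delta=a$.

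## III. Existence of rotatory solitary states

### A. Reduction to the pendulum equation

As in [6–8], the difference $x=\Theta_s-\Theta$ satisfies

$$m\ddot x+\dot x=F,\qquad F=a-r\sin\Phi,\qquad\Phi=x+\delta.\tag{3}$$

A *rotation* is a solution with $v=\dot x>0$ and $x(t+T)=x(t)+2\pi$. We call the corresponding solution of (2) the rotatory state.

We use the following classical facts [16]. Equation (3) has at most one rotation. It depends smoothly on the parameters and can disappear only as $T\to\infty$. For $\alpha=\pi/2$, it exists exactly when $md>M_0$, where $M_0\approx0.7$.

Let $\Omega=2\pi/T$ and $w=\dot v/v$, and let $\langle\cdot\rangle$ denote the time average. As a function of $\Phi$, the velocity obeys

$$mvv_\Phi+v=F,\qquad\frac1{2\pi}\int_0^{2\pi}v\,d\Phi=a.\tag{4}$$

Hence $\langle v^2\rangle=a\Omega$, and $\Omega=\langle v\rangle\le a$. Differentiating (3) gives

$$m\ddot v+\dot v+Q_0v=0,\qquad m\dot w+mw^2+w+Q_0=0,\qquad Q_0=r\cos\Phi.\tag{5}$$

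Averaging (3) and (5), we obtain

$$r\langle\sin\Phi\rangle=a-\Omega\ge0,\qquad r\langle\cos\Phi\rangle=-m\langle w^2\rangle<0.\tag{6}$$

### B. Bounds for the rotatory limit cycle

Let $\mathsf K(k)$ and $\mathsf E(k)$ be the complete elliptic integrals. The undamped pendulum $x''+\sin x=0$ has rotations with velocity

$$V_0=\sqrt{2(\mathcal E+\cos x)},\qquad\mathcal E=2k^{-2}-1,\quad0<k<1.\tag{7}$$

Their period $2k\mathsf K(k)$ increases with $k$ from $0$ to $\infty$. The mean of $V_0$ over $x$ is $b(k)=4\mathsf E(k)/(\pi k)$, which decreases from $\infty$ to $4/\pi$. Define $k_n$ and $b_n$ by

$$2k_n\mathsf K(k_n)=n\pi,\qquad b_n=b(k_n).\tag{8}$$

In particular, $k_1\approx0.7927$ and $b_1\approx2.060$.

**Lemma 1.** *A rotation exists if $ma^2\ge2r$. Every rotation has the following properties.*

*(a) $v^2\ge a^2-2r/m$ and $\Omega^4\ge a^4-4r^2/m^2$.*

*(b) If $a\sqrt m=b(k)$, then $T\le2k\mathsf K(k)\sqrt m$.*

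*(c) If $\alpha\le\pi/2$, then $v\ge a\min\{1,(\delta-\Phi)/\delta\}$ for $-\pi/2\le\Phi\le\delta$.*

*Proof.* Put $\psi=\operatorname{arccot}(ma)$ and $E=a^2+(2r/m)\cos\psi\cos(\Phi+\psi)$. Substitution shows that

$$\frac m2E_\Phi+\frac{E+a^2}{2a}=F.\tag{9}$$

If $ma^2\ge2r$, then $E>0$. Since $\sqrt E\le(E+a^2)/(2a)$, the strip $\sqrt E\le v\le a+r+1$ is forward invariant. Its return map has a fixed point, which is a rotation.

(a) For any rotation, replacing $E$ by $v^2$ in (9) turns the equality into "$\ge$". Evaluating the difference at a minimum of $v^2-E$ gives $v^2\ge E$. The bound on $\Omega$ is trivial unless $ma^2>2r$. In that case,

$$T^2\le2\pi\int_0^{2\pi}\frac{d\Phi}{E}\le\frac{4\pi^2}{\sqrt{a^4-4r^2/m^2}}.$$

(b) At a critical point of $v$, we have $mvv_{\Phi\Phi}=-r\cos\Phi$. Each of the arcs $\cos\Phi>0$ and $\cos\Phi<0$ therefore contains at most one critical point. A critical point with $\cos\Phi=0$ is an inflection, since $mvv_{\Phi\Phi\Phi}=r\sin\Phi\ne0$ there. Thus $v$ has one maximum and one minimum.

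Put $e=mv^2/2$. For $0<\vartheta<\pi$, let $e_*(\vartheta)$ be the level that $e$ exceeds on an arc $(\Phi_1,\Phi_2)$ of length $2\vartheta$. Except at finitely many levels, $-de_*/d\vartheta$ is the harmonic mean of $e_\Phi(\Phi_1)$ and $-e_\Phi(\Phi_2)$, so it is at most their arithmetic mean. Since $e_\Phi=F-v$ and $v(\Phi_1)=v(\Phi_2)$, the damping cancels:

$$-\frac{de_*}{d\vartheta}\le\frac{F(\Phi_1)-F(\Phi_2)}2\le\sin\vartheta.$$

With $V_*=\sqrt{2e_*}$, it follows that $V_*^2-V_0^2$ is nondecreasing on $[0,\pi]$. Both $V_*$ and $V_0$ have mean $b(k)$. Hence $V_*-V_0$ has zero mean and is first nonpositive, then nonnegative. As $1/(V_*V_0)$ increases,

$$2k\mathsf K-\frac T{\sqrt m}=2\int_0^\pi\frac{V_*-V_0}{V_*V_0}\,d\vartheta\ge0.$$

(c) On $[-\pi/2,0]$ we have $v^2\ge E\ge a^2$. On $[0,\delta]$, put $L=a(\delta-\Phi)/\delta$. Suppose that $v<L$ on a maximal interval $(\Phi_1,\Phi_2)$. At its ends $v=L>0$, and $v_\Phi(\Phi_1)\le L_\Phi\le v_\Phi(\Phi_2)$. By (4), $F/L$ is then no larger at $\Phi_1$ than at $\Phi_2$. But $F$ is strictly convex on $[0,\delta]$ and $F(\delta)=0$, so $F/L$ strictly decreases. This is a contradiction. $\Box$

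## IV. Stability analysis

Small phase differences within a cluster satisfy [7,8]

$$m\ddot\xi+\dot\xi+Q(t)\xi=0,\tag{10}$$

where the coefficients for the majority and the minority are, respectively,

$$Q_1=qc+p\cos(x-\alpha),\qquad Q_2=pc+q\cos(x+\alpha).$$

The second equation is absent when $K=1$. We call the state *stable* if all multipliers of these equations lie inside the unit circle, and *unstable* if one lies outside. The nontrivial multiplier of (3) is $e^{-T/m}$. A stable state is therefore an exponentially attracting limit cycle of the full system of phase differences.

### A. Two scenarios of instability

The multipliers of (10) have product $e^{-T/m}<1$. If the state is not stable, there is consequently a real solution with $\xi(t+T)=\mu\xi(t)$ and $|\mu|\ge1$. We refine the two scenarios of [7] by counting its zeros.

*Scenario A.* The solution has no zeros.

*Scenario B.* The solution has $n\ge1$ zeros per period. We call this a resonance of order $n$. The sign of $\mu$ is $(-1)^n$.

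Sturm comparison for $e^{t/2m}\xi$ shows that Scenario B requires

$$T^2\max Q>\pi^2m.\tag{11}$$

Scenario A is controlled by the next lemma.

**Lemma 2.** *Let $\phi>0$ be a $T$-periodic solution of (10) with coefficient $Q_*$, and put*

$$W(t)=\frac{\phi^2(t)}m\int_0^\infty\frac{e^{-t'/m}}{\phi^2(t+t')}\,dt'.$$

*(a) If $\langle W(Q-Q_*)\rangle>0$, then Scenario A does not occur for $Q$.*

*(b) If $Q\le Q_*$ and $Q\not\equiv Q_*$, then (10) has a multiplier greater than one.*

*Proof.* Let $D=1+2m\dot\phi/\phi$. Then $m\dot W=DW-1$, so every $T$-periodic function $y$ satisfies

$$\langle W(m\dot y+Dy)\rangle=\langle y\rangle.\tag{12}$$

The quotient $z=\xi/\phi$ solves $m\ddot z+D\dot z+(Q-Q_*)z=0$.

(a) In Scenario A, $y=\dot z/z$ is periodic and $\langle y\rangle\ge0$. However, (12) gives $\langle y\rangle=-m\langle Wy^2\rangle-\langle W(Q-Q_*)\rangle<0$.

(b) With $h=z+mW\dot z$, we have $\dot z=(h-z)/(mW)$ and $\dot h=W(Q_*-Q)z$. The monodromy matrix of this system is nonnegative and strictly increases both components of $(1,1)$. Its Perron root exceeds one. $\Box$

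### B. Stability for attractive coupling

**Statement 1.** [Sharp criterion for all cluster sizes].
*Let $1\le K<N/2$ and $0<\alpha\le\pi/2$.*

*A. Scenario A never occurs for the majority cluster.*

*B. The rotatory state exists and is stable if*

$$m\left(1-\frac{2K}N\right)^2\sin^2\alpha\ \ge\ b_1^2\approx4.245.\tag{13}$$

*C. Part B fails if $b_1^2$ is replaced by any smaller constant.*

*Proof.* We use the identity

$$r\cos(x-\alpha)=(c^2-ds^2)\cos\Phi+2qsc\sin\Phi.\tag{14}$$

By (6), (14), and $0\le c\le r$,

$$\langle Q_1\rangle\ge qc-\frac{pc^2}r+\frac{pds^2}r|\langle\cos\Phi\rangle|>0.$$

Lemma 2(a) with $\phi=W=1$ and $Q_*=0$ proves Part A.

Assume (13). Then $ma^2>4$, so the rotation exists, and Lemma 1(b) gives $T\le\pi\sqrt m$. Since $Q_1,Q_2\le1$, inequality (11) excludes Scenario B for both clusters.

It remains to exclude Scenario A for the minority. In Lemma 2, take $\phi=v$ and $Q_*=Q_0$. Write $[f]=\langle Wf\rangle/\langle W\rangle$, $C=[\cos\Phi]$, and $S=[\sin\Phi]$. Choosing $y=w$ and then $y=v$ in (12) gives

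$$rC=m[w^2]>0,\qquad3[F]=2[v]+\frac\Omega{\langle W\rangle}.$$

Since $W\le v^2/v_{\min}^2$ and $\langle v^2\rangle=a\Omega$, the last fraction is at least $v_{\min}^2/a$. Also $[v]\ge v_{\min}\ge v_{\min}^2/a$. Lemma 1(a) now yields

$$a-rS=[F]\ge a-\frac{2r}{ma}.$$

Thus $S\le2/(ma)\le a/2$, and so $2qscS\le cds^2$. Because $Q_2-Q_0=p\,(c-\cos(x-\alpha))$, identity (14) gives

$$\frac{[Q_2-Q_0]}p\ge(1-C)\,c\left(1-\frac{ds^2}r\right)+C\left\{c\left(1-\frac cr\right)+(1-c)\frac{ds^2}r\right\}>0.$$

Lemma 2(a) completes Part B. Part C follows from Step 5 of Appendix B, which produces unstable states with $K=1$ and $ma^2\to b_1^2$. $\Box$

Criterion (13) leaves out a layer along the existence boundary, where the period is unbounded. For a single solitary oscillator, we can treat this layer as well.

**Statement 2.** [Stability up to the existence boundary].
*Let $K=1$, $N\ge5$, and $0<\alpha\le\pi/2$. The rotatory state is stable whenever it exists and*

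$$\sin\alpha\ge\frac2{N-2}\qquad\text{or}\qquad m\le2N(N-2).\tag{15}$$

*Proof.* By Statement 1A, only resonances need to be excluded. A resonance requires slow rotation, which bounds $m$ from above. It also requires weak damping, which bounds $m$ from below. Appendix A shows that these requirements cannot both be met under (15). $\Box$

*Remark 1.* Any fixed point $(\alpha,m)$ with $\alpha\le\pi/2$ satisfies (15) once $N$ is large enough. This proves the stabilizing effect of network size predicted in [7]. Moreover, (15) always holds at $\alpha=\pi/2$. By continuity, stability extends into the repulsive range for every $N\ge5$ and every $m>M_0/d$.

### C. The cascade of parametric resonances

From now on, $K=1$. Let $\mathcal R_n$ be the set of pairs $(\alpha,m)$ with $\alpha\le\pi/2$ at which a resonance of order $n$ occurs. By Statement 1A, these sets account for every loss of stability in this range.

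**Statement 3.** [Infinitely many resonance regions].

*A. For each $N\ge3$, there are numbers $b_1^+>b_1^->b_2^+>b_2^->\cdots$, tending to $4/\pi$, with the following property. Fix $b>4/\pi$ and put $\alpha=\arcsin\big(b/(d\sqrt m)\big)$. For all sufficiently large $m$, the state exists. It is unstable, with a resonance of order $n$, if $b\in(b_n^-,b_n^+)$. It is stable if $b$ lies in none of the intervals $[b_n^-,b_n^+]$.*

*B. For $N\ge3$, define*

$$n_*(m)=\frac2\pi g_N\sqrt{m\left(1-\frac2N\right)},\qquad\sinh g_N=\frac{\left|\cos\left(\frac\pi2\sqrt{1+8/N}\right)\right|}{\sinh\left(\pi\sqrt{1-2/N}\right)}.\tag{16}$$

*Fix $0<\gamma<1$. For all sufficiently large $m$, the line of constant inertia $m$ meets $\mathcal R_n$ for every $n\le(1-\gamma)n_*$ and for no $n\ge(1+\gamma)n_*$.*

*C. For fixed $n$ and $N\to\infty$, the infimum of $m$ over $\mathcal R_n$ is $(\Gamma_n^2+o(1))N^2$, where*

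$$\Gamma_n=\frac n4\sinh\left(2k_n\mathsf K\big(\sqrt{1-k_n^2}\big)\right).\tag{17}$$

*Over the union of all $\mathcal R_n$,*

$$\frac{\inf m}{N^2}\to\Gamma_1^2\approx4.09,\qquad N\sup\alpha\to\frac{b_1}{\Gamma_1}\approx1.02.\tag{18}$$

*Proof.* In the time $t/\sqrt m$, the rotation approaches either an undamped rotation or the separatrix. Equation (10) becomes a Lamé equation in the first case and a scattering problem in the second. Appendix B justifies both limits and compares the resulting amplification with the damping. $\Box$

*Remark 2.* The region found in [7] is $\mathcal R_1$. The constants $4$ and $1$ obtained there assume uniform rotation, and (18) gives their exact values. It also shows that both bounds in (15) are asymptotically within a factor of about two of optimal. In the regions of even order, the critical multiplier is positive. For $N=3$, (16) gives $n_*\approx0.12\sqrt m$, so higher orders appear only slowly as $m$ grows.

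### D. Loss of stability for repulsive coupling

For $M>M_0$, let $H(M)$ be the time average of $\sin x$ along the rotation of

$$M\ddot x+\dot x=1-\cos x.\tag{19}$$

By (6), $0<H<1$. For large $M$, we have $v=1-M^{-1}\sin x+O(M^{-2})$, and hence $H=1/(2M)+O(M^{-2})$.

**Statement 4.** [Unique threshold at finite inertia].
*Fix $M_1>M_0$. There is a constant $C_1$ such that the following holds whenever $N\ge3$, $md\ge M_1$, and $mN\ge C_1$. There is $\alpha_c>\pi/2$ such that the state exists and is stable for $\pi/2\le\alpha<\alpha_c$, and is unstable at every $\alpha>\alpha_c$ for which it exists. Uniformly in $m$ and $N$,*

$$\alpha_c=\frac\pi2+\frac1{N-2}\,H\!\left(\frac{m(N-2)}N\right)+O\!\left(\frac1{m^2N^2}\right).\tag{20}$$

*Proof.* We continue a positive periodic eigenfunction of (10) from the two limits $m=\infty$ and $N=\infty$ simultaneously, and then apply Lemma 2. The details are in Appendix C. $\Box$

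*Remark 3.* For $m\to\infty$, (20) proves the leading correction in (1). For fixed $m>M_0$, it gives $N(\alpha_c-\pi/2)\to H(m)$, however nonuniform the rotation is.

## V. Conclusions

We have proved explicit stability conditions for rotatory states in Kuramoto networks with inertia. One inequality with an optimal constant covers all unequal pairs of clusters with attractive coupling. For one solitary oscillator, the only instabilities in that range are parametric resonances. Their number grows as $\sqrt m$, and in large networks they require $m\ge(\Gamma_1^2-o(1))N^2$.

Two questions remain open. Statement 2 does not cover $N=3,4$, for which Statements 1, 3A, 3B, and 4 still apply. The constant $C_1$ in Statement 4 is not explicit. Some restriction on $mN$ appears necessary, because the computations in [9] show that for $N=3$ the stability boundary ends on the homoclinic curve.

## Appendix A: Proof of Statement 2

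**Lemma 3.** *Suppose that Scenario B occurs for (10) and that $mQ\le B$. Put $I=\int_0^TQ_-\,dt$, where $Q_-=\max(-Q,0)$.*

*(a) $e^I\max\{0.3,\sqrt B-0.7\}\ge1$.*

*(b) If also $mQ\ge A\ge0$, then $B>3$ and $\sqrt B-\sqrt A>3/2$.*

*Proof.* In the time $t/m$, the equation is $\xi''+\xi'+mQ\xi=0$. Since $\xi$ oscillates, $B>1/4$. Since $|\mu|\ge1$, there are consecutive zeros, at most one period apart, at which the speeds $|\xi'|$ satisfy $S_0\le S_1$. Normalize $\xi$ to be positive between them, with maximum $1$.

*Initial speed.* Let $h=\xi'+\xi$, and let $\bar h$ be its running maximum from the first zero. Solving for $\xi$ gives $\xi\le\bar h$, so $h'=-mQ\xi\le mQ_-\bar h$. Gronwall's inequality gives $S_0\ge e^{-I}$.

If $mQ\ge A\ge0$, then $\xi$ increases up to its maximum. On this stretch, $R=(\xi'^2+A\xi^2)^{1/2}$ satisfies $dR/d\xi\le-\xi'/R$. Hence $R\ge\sqrt A$, which implies $\xi'/R\ge\sqrt{1-\xi^2}$. Integration gives $S_0\ge\sqrt A+\pi/4$.

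*Final speed.* After the last critical point, the speed $y=-\xi'$ satisfies

$$-\frac12\frac{d(y^2)}{d\xi}\le\beta^2\xi-y,\qquad\beta=\sqrt B.$$

The right side decreases with $y$, so the comparison principle applies. Let $y_\beta$ solve the corresponding equality with $y_\beta(1)=0$. After rescaling the height of the critical point, which is at most $1$, we get $S_1\le G(\beta):=y_\beta(0)$. Solving the constant-coefficient equation gives

$$G(\beta)=\beta\exp\left[-\left(\tfrac\pi2+\chi\right)\tan\chi\right],\qquad\chi=\arcsin\frac1{2\beta}.$$

The same comparison shows that both $y_\beta$ and $Y=y_\beta/\beta$ increase with $\beta$. Differentiating $(y_\beta^2+\beta^2\xi^2)^{1/2}$ in $\xi$ yields

$$\beta-G(\beta)=\int_0^1\frac{Y\,d\xi}{\sqrt{Y^2+\xi^2}}.$$

Thus $G$ and $\beta-G$ are both nondecreasing.

Since $G(1)=0.298\ldots$, we have $G\le\max\{0.3,\beta-0.7\}$, which proves (a). In case (b), $I=0$, so $G(\beta)\ge1$. Since $G(\sqrt3)=0.987\ldots$, this forces $B>3$ and $G<\beta-(\sqrt3-1)$. Therefore $\sqrt B-\sqrt A>\sqrt3-1+\pi/4>3/2$. $\Box$

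Now suppose that a resonance occurs with $N\ge5$ and $\alpha\le\pi/2$. Put

$$u=(N-1)c,\qquad\sigma=(N-2)s.$$

Then $Q_1=p\,(u+\cos(x-\alpha))$, and we take $B=(u+1)m/N$. Inequality (11) and Lemma 1(a) give $m^2a^4<16p^2(u+1)^2+4r^2$. Since $Nc\le5u/4$,

$$\frac mN<\frac2{\sigma^2}\sqrt{4(u+1)^2+\tfrac{25}{16}u^2+\sigma^2}.\tag{A1}$$

The right side decreases with $\sigma$. For $u\le3/2$ we have $\sigma^2\ge9(1-u^2/16)$, and so

$$\frac mN<U(u):=\frac{32\sqrt{4(u+1)^2+u^2+9}}{9(16-u^2)}.\tag{A2}$$

The function $U$ is increasing. For $u\ge1$, Lemma 3(b) with $A=(u-1)m/N$ gives

$$\frac mN>\frac3{u+1},\qquad\frac mN>\frac98\left(u+\sqrt{u^2-1}\right).\tag{A3}$$

*Case 1: $0\le u\le1$.* With $\kappa=1/(N-2)$, we can write

$$Q_1=c(q+p\cos x)+ps\sin x=qc(1+2\kappa\cos x)-\kappa r\cos\Phi.$$

Wherever $Q_1<0$, we therefore have $z=-x\in(0,\pi)$ and $\Phi=\delta-z>-\pi/2$, modulo $2\pi$. Lemma 1(c) gives $1/v\le a^{-1}\max(1,\delta/z)$ there.

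Also $(Q_1)_-\le p(1-u)(\cos(z+\alpha))_-$. The last factor is at most $z$, and its integral over $(0,\pi)$ is at most $2$. Since $\delta\le\pi/2$ and $\sigma^2\ge135/16$,

$$I\le\frac{1-u}\sigma\left(2+\int_0^\delta(\delta-z)\,dz\right)\le1.12\,(1-u).$$

The square root in (A2) is convex, so on $[0,1]$

$$U\le\tfrac{32}{135}\left(\sqrt{13}+(\sqrt{26}-\sqrt{13})u\right)\le0.86+0.36u.$$

It follows that $\sqrt B\le\frac12\{0.8(1+u)+1.25U\}\le0.9375+0.625u$. However,

$$0.3\,e^{1.12}<0.93,\qquad\max_u\,(0.2375+0.625u)\,e^{1.12(1-u)}<0.97,$$

where the maximum is attained when the linear factor equals $0.625/1.12$. This contradicts Lemma 3(a).

*Case 2: $1\le u\le3/2$.* For $u\le1.1$, (A2) gives $m/N<1.27$, while (A3) gives $m/N>1.42$. For $1.1\le u\le1.5$, they give $m/N<1.56$ and $m/N>1.75$. Both are contradictions.

*Case 3: $u\ge3/2$ and $\sigma\ge2$.* Here (A1) gives

$$\frac m{Nu}<\frac12\sqrt{\frac{100}9+\frac{25}{16}+\frac{16}9}<1.91,$$

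while (A3) gives $m/(Nu)>\frac98(1+\sqrt5/3)>1.96$.

A resonance therefore requires $\sigma<2$. In that case, using $(N-1)/(N-2)\le4/3$,

$$u^2-1>(N-1)^2-\frac{73}9\ge(N-2)^2-\frac{10}9>\frac{64}{81}(N-2)^2.$$

Then (A3) gives $m>2N(N-2)$, so both conditions in (15) fail. $\Box$

## Appendix B: Proof of Statement 3

Put $\varepsilon=m^{-1/2}$, $\tau=\varepsilon t$, $\mathcal T=\varepsilon T$, $V=dx/d\tau$, and $b=a\sqrt m$. By Statement 1B, every resonance has $b<b_1$. We may therefore restrict attention to $b\le5$, so that $\alpha,\delta=O(\varepsilon)$. Below, $\varepsilon$ is small, and $C$ denotes constants independent of $N$.

*Step 1: Limits of the rotation.* Equation (4) becomes $VV_\Phi=-r\sin\Phi+\varepsilon(b-V)$, and $V$ has mean $b$. Integration gives

$$V^2=2(\mathcal E+\cos x)+O(\varepsilon)$$

uniformly, with a bounded constant $\mathcal E$. Every sequence of rotations with $\varepsilon\to0$ thus has a subsequence of one of two types:

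- (i) $\mathcal E$ has a limit greater than $1$. The orbit converges to (7), with $\mathcal T\to2k\mathsf K(k)$ and $b\to b(k)$.
- (ii) $\mathcal E\to1$. The orbit converges locally to the separatrix $1+\cos x=2\operatorname{sech}^2\tau$, with $\mathcal T\to\infty$ and $b\to4/\pi$.

The rotation exists at $b=5$ and persists as $b$ decreases until $\mathcal T\to\infty$. By this dichotomy, it exists for any fixed $b>4/\pi$ once $\varepsilon$ is small.

Let $\Phi_s=\pi-\delta$ be the saddle phase, and put $z=\Phi-\Phi_s$. For $0<|z|\le1$, we have $F/z>3/4$. On the lines $V=|z|/2$, therefore,

$$\frac{dV}{d|z|}\ge\frac{2F}z-\varepsilon>\frac12.$$

Since $V(\Phi_s)>0$, the orbit stays above these lines. Combining this with the formula for $V^2$, we obtain on the whole circle

$$\operatorname{dist}(\Phi,\Phi_s)\le CV.\tag{B1}$$

*Step 2: Amplification and rotation angle.* The substitution $\xi=e^{-\varepsilon\tau/2}y$ turns (10) into

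$$y''+(\nu^2+f)y=0,\qquad f=Q_1-Q_1|_{\Phi_s},\qquad\nu^2=Q_1|_{\Phi_s}-\varepsilon^2/4=d+O(\varepsilon).$$

Consider one period that begins and ends at $\Phi_s$. By (B1), $\int|f|\,d\tau\le Cp$. The part of the orbit within distance $\rho$ of $\Phi_s$ contributes at most $Cp\rho$ to this integral.

Put $Z=y'+i\nu y=e^{i\nu\tau}\zeta$. Then

$$\zeta'=\frac{if}{2\nu}\left(\zeta-e^{-2i\nu\tau}\bar\zeta\right).\tag{B2}$$

Over the period, $\zeta$ is mapped to $\mathcal A\zeta+\mathcal B\bar\zeta$ with $|\mathcal A|^2-|\mathcal B|^2=1$. The monodromy matrix in the $Z$ plane thus has singular values $e^{\pm g}$, where $\sinh g=|\mathcal B|$. By (B2), $g\le Cp$, and the increment of $\arg Z$ differs from $\nu\mathcal T$ by at most $Cp$.

The angle $\arg Z$ crosses multiples of $\pi$ only upward, and it does so at the zeros of $y$. A resonance of order $n$ therefore requires

$$g\ge\varepsilon\mathcal T/2,\qquad|n\pi-\nu\mathcal T|\le Cp.\tag{B3}$$

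For a converse, write the fundamental matrix as a rotation times a positive definite matrix. Let $\vartheta$ be the rotation angle, continued from zero over one period. The increment of $\arg Z$ differs from $\vartheta$ by less than $\pi/2$. It equals $\vartheta$ for eigenvectors of the positive factor.

At $b=5$, Lemma 1(a) gives $\mathcal T<\pi/2$. Since $\nu^2+f\le1$, the solution starting from $y=0$, $y'=1$ keeps $y'>0$, and so $\vartheta<\pi$. As $b$ decreases to the existence boundary, $\vartheta\to\infty$.

Hence, for each $n\ge1$, some phase lag gives $\vartheta=n\pi$. We call it a *tuned* lag. There the multipliers of (10) are $(-1)^ne^{\pm g-\varepsilon\mathcal T/2}$, the Floquet solutions have $n$ zeros per period, and the second inequality in (B3) holds. A tuned lag gives an unstable resonance of order $n$ whenever $g>\varepsilon\mathcal T/2$.

*Step 3: Part A.* For fixed $N$, the limit of (10) in case (i) is the Lamé equation in the form

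$$2(\mathcal E+\cos x)\xi_{xx}-\sin x\,\xi_x+(q+p\cos x)\xi=0.\tag{B4}$$

We first check, by Ince's argument [12], that (B4) cannot have two independent periodic, or two independent antiperiodic, solutions. The Fourier coefficients of such a solution, indexed by $\ell\in\mathbb Z$ or $\ell\in\mathbb Z+\frac12$, satisfy

$$(q-2\mathcal E\ell^2)\xi_\ell=P(\ell-1)\xi_{\ell-1}+P(-\ell-1)\xi_{\ell+1},\qquad4P(\ell)=2\ell(2\ell+1)-2p.$$

Here $P(\ell)\neq0$, because $0<2p<1$. For two solutions, $\Delta_\ell=\xi_\ell\tilde\xi_{\ell+1}-\xi_{\ell+1}\tilde\xi_\ell$ obeys $P(-\ell-1)\Delta_\ell=P(\ell-1)\Delta_{\ell-1}$. If they were independent, then $\Delta_\ell\ne0$ and $\Delta_\ell/\Delta_{\ell-1}\to1$. This is impossible, since analytic solutions have exponentially decaying coefficients.

Equation (B4) is the case $\lambda=1$ of

$$-(V_0\xi_x)_x=\lambda\,(q+p\cos x)\,\xi/V_0.$$

By the oscillation theorem [12], its periodic and antiperiodic eigenvalues are ordered as $0=\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\cdots$. In $(\lambda_n^-,\lambda_n^+)$, the monodromy is hyperbolic and its Floquet solutions have $n$ zeros per period. For positive $\lambda$ outside the closures of these intervals, it is elliptic.

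The min–max principle shows that each $\lambda_n^\pm$ is continuous and strictly increasing in $\mathcal E$, and tends to infinity with $\mathcal E$. In the time variable, it also gives $\lambda_n^\pm\le(n\pi)^2/(d\mathcal T^2)$, which tends to zero as $\mathcal E\to1$. So $\lambda_n^\mp=1$ at exactly one value of $b$, which we call $b_n^\pm$.

Ince's argument gives $b_n^+>b_n^-$, and the ordering of the eigenvalues gives $b_n^->b_{n+1}^+$. Since $\lambda_n^\pm\to\infty$ as $n\to\infty$, we have $b_n^\pm\to4/\pi$. Hyperbolicity and ellipticity both persist for small $\varepsilon$. In the elliptic case, the multipliers of (10) have modulus $e^{-\varepsilon\mathcal T/2}<1$. This proves Part A.

*Step 4: Part B.* Fix $N$. In case (ii), the tail estimate of Step 2 shows that $f$, extended by zero, converges to $2p\operatorname{sech}^2\tau$ in $L^1(\mathbb R)$. By (B2), $|\mathcal B|^2$ converges to the ratio of the reflection and transmission coefficients of

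$$y''+(d+2p\operatorname{sech}^2\tau)y=0.$$

This ratio equals $\cos^2\left(\frac\pi2\sqrt{1+8p}\right)/\sinh^2(\pi\sqrt d)$ [17]. Hence $g\to g_N>0$.

Suppose that resonances with $n\ge(1+\gamma)n_*$ occur along a sequence $m\to\infty$. Then $\mathcal T\sim n\pi/\sqrt d\to\infty$. Thus $g\to g_N$, while $\liminf\varepsilon\mathcal T/2\ge(1+\gamma)g_N$. This contradicts (B3).

Now take any sequence $m\to\infty$ with $n\le(1-\gamma)n_*$, and choose tuned lags. On a subsequence of type (ii), $g\to g_N$ and $\limsup\varepsilon\mathcal T/2\le(1-\gamma)g_N$. On a subsequence of type (i), $\varepsilon\mathcal T\to0$ and $g$ has a positive limit, since otherwise (B4) would have monodromy $\pm\mathrm{Id}$. In both cases, eventually $g>\varepsilon\mathcal T/2$. This proves Part B.

*Step 5: Part C.* Let $N,m\to\infty$ with $n$ fixed and $|n\pi-\nu\mathcal T|\le Cp$. Then $\nu\to1$, $\mathcal T\to n\pi$, and $b\to b_n$. Moreover,

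$$f/p\to2-2\operatorname{sn}^2(\tau/k_n,k_n).$$

For $j\ge1$, the coefficient of $\cos(j\pi z/\mathsf K)$ in $\operatorname{sn}^2(z,k)$ is [18]

$$-\frac{\pi^2j}{k^2\mathsf K^2\sinh(j\pi\mathsf K'/\mathsf K)},\qquad\mathsf K'=\mathsf K(\sqrt{1-k^2}).$$

Taking $j=n$ and using (8), we find that the coefficient of $\cos2\tau$ in the limit of $f/p$ is $2/\Gamma_n$. One iteration of (B2) gives

$$\sinh g=\frac1{2\nu}\left|\int fe^{-2i\nu\tau}d\tau\right|+O(p^2)=\frac{p\mathcal T}{2\Gamma_n}(1+o(1)).$$

Therefore

$$\frac{g}{\varepsilon\mathcal T/2}=\frac{\sqrt m}{N\Gamma_n}(1+o(1)).\tag{B5}$$

If $m/N^2$ is a constant greater than $\Gamma_n^2$, the tuned lag is thus unstable for large $N$. For $n=1$, these states have $ma^2\to b_1^2$, which proves Statement 1C.

Conversely, take resonances of any orders with $N\to\infty$ and $m=O(N^2)$. By Statement 2, $m\to\infty$. The inequality $\varepsilon\mathcal T/2\le g\le Cp$ bounds $\mathcal T$, and hence $n$. On a subsequence with constant $n$, (B3) and (B5) give

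$$\liminf m/N^2\ge\Gamma_n^2,\qquad\limsup N\alpha\le b_n/\Gamma_n.$$

The assumption $m=O(N^2)$ holds automatically when $N\alpha$ is bounded away from zero, because $b<b_1$.

Finally, $k\mathsf K'=\int_0^{\pi/2}(k^{-2}\cos^2z+\sin^2z)^{-1/2}dz$ increases with $k$. So $\Gamma_n$ increases with $n$, while $b_n$ decreases. Both extremes correspond to $n=1$, and they are approached by tuned lags. This proves (18). $\Box$

## Appendix C: Proof of Statement 4

Let $u=(N-1)c$. If $u\le-1$, then $Q_1\le0$, and Lemma 2(b) with $\phi=1$ gives instability. It remains to treat $-1\le u\le0$.

Put $\eta=1/(md)$ and $\kappa=1/(N-2)$, so that $\eta\kappa$ lies between $1/(mN)$ and $9/(mN)$. After multiplying time by $d$, the equations are

$$x''+\eta x'=\eta\left\{s(1-\cos x)-\frac cd\sin x\right\},\qquad\xi''+\eta\xi'+\eta\kappa\{u+\cos(x-\alpha)\}\xi=0.$$

Here $c=\kappa u/(1+\kappa)$ and $d=1/(1+2\kappa)$. We treat $(\eta,\kappa,u)$ as continuous parameters in $[0,1/M_1]\times[0,1]\times[-1,0]$. Let $\Sigma$ be the compact subset on which $\eta\kappa=0$.

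On $\Sigma$, a rotation exists. It is uniform for $\eta=0$, and it solves (19) with $M=1/\eta$ for $\kappa=0$. Determine its initial velocity by requiring that the mean of $x'$ over $0\le x\le2\pi$ equal $s$. This condition implies periodicity, and the mean has a positive derivative with respect to the initial velocity. The rotation therefore extends analytically to a neighborhood of $\Sigma$. Its rescaled period is bounded, so (11) excludes Scenario B when $\eta\kappa$ is small.

We next seek a constant $\lambda$ and a periodic function $y$ of zero mean such that

$$y'+\eta y+\eta\kappa y^2+u+\cos(x-\alpha)=\lambda.\tag{C1}$$

On $\Sigma$, this problem is linear. The map $(y,\lambda)\mapsto y'+\eta y-\lambda$ is an isomorphism from pairs with $y\in C^1$, $\langle y\rangle=0$, onto continuous periodic functions, including at $\eta=0$. After normalizing the period, the implicit function theorem gives an analytic solution near $\Sigma$.

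The positive periodic function $\phi=\exp(\eta\kappa\int y)$ solves (10) with $Q_*=Q_1-p\lambda$. By Lemma 2, the state is stable if $\lambda>0$ and unstable if $\lambda<0$. Averaging (C1) gives

$$\lambda=u+\langle\cos(x-\alpha)\rangle+\eta\kappa\langle y^2\rangle.\tag{C2}$$

Write $H=H(1/\eta)$, with $H=0$ at $\eta=0$. On both faces $\eta=0$ and $\kappa=0$, we have $\lambda=u+H$. Consequently,

$$\lambda=u+H+\eta\kappa J(\eta,\kappa,u)$$

with $J$ analytic near $\Sigma$. For small $\eta\kappa$, this function is strictly increasing in $u$ and negative at $u=-1$. At $u=0$, (C2) gives $\lambda=H+\eta\kappa\langle y^2\rangle>0$. Hence $\lambda$ has exactly one zero $u_c\in(-1,0)$, and $u_c=O(\eta)$.

At $\eta=u=0$, the solution of (C1) is $y=\cos x$, so $J(0,\kappa,0)=1/2$. Since $H=\eta/2+O(\eta^2)$,

$$-u_c=H+\tfrac12\eta\kappa+O(\eta^2\kappa)=(1+\kappa)H+O(\eta^2\kappa).$$

Finally,

$$\sin\left(\alpha_c-\frac\pi2\right)=-\frac{\kappa u_c}{1+\kappa}=\kappa H+O(\eta^2\kappa^2),$$

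which gives (20). $\Box$
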